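# Envy-Free Subsidies That Scale with Welfare

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how much money is needed to divide indivisible goods among $n$ agents without envy, when valuations are monotone and every marginal value is at most one dollar. It is open whether a total of $O(n)$ dollars always suffices. The best known bound is $O(n\log n)$.

We show that the logarithmic factor can be tied to the welfare of the market rather than to its size. If the optimal social welfare is $\mathrm{OPT}$, then a total subsidy of $O(n\log(2+\mathrm{OPT}/n))$ suffices. We also show that a subsidy of $1+\mathrm{OPT}/(n-1)$ per agent suffices. Both bounds are attained in polynomial time, for any number of goods and arbitrary complementarities. In particular, the optimal linear bound holds when $\mathrm{OPT}=O(n)$, and the total is $o(n\log n)$ when $\mathrm{OPT}\le n^{1+o(1)}$. We do not resolve the linear-subsidy question for markets of larger welfare.

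## 1 Introduction

An allocation is envy-free if no agent would rather have the share of another. With indivisible goods this is often impossible, and a standard remedy is to add money from an outside source. The money is a cost to whoever runs the market, so one would like to know in advance how much is needed.

Known guarantees for general monotone valuations depend on the number of agents alone. They ignore what the goods are worth, and the promised subsidy can far exceed the value of the goods being divided. In this paper we give guarantees that depend on the welfare that the goods can generate.

**Background: envy-freeness with subsidies.** Following Halpern and Shah [10], we scale valuations so that no good adds more than one dollar to any bundle. A single good that everyone values at one dollar forces a total subsidy of $n-1$. For additive valuations, Brustle et al. [2] proved that this amount is always enough.

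For monotone valuations the upper bound has fallen from $O(n^2)$ [2, 11] to $O(n^{3/2}\sqrt{\log n})$ [6, 8]. Most recently, Dupré la Tour, Mackenzie and Suzuki [7] obtained $2+5\log_2 n$ per agent, and hence $O(n\log n)$ in total. Whether a linear total suffices [8], and whether a constant per agent suffices [7], are both open.

**Measuring a market by its welfare.** Let $\mathrm{OPT}$ be the maximum sum of the agents' values over all allocations. It is at most the number of goods, but it can be much smaller. For example, if no agent values the set of all goods above $U$, then $\mathrm{OPT}\le nU$ however many goods there are.

We also use a finer measure. Let $\mu_t$ be the largest possible value, over all allocations, of the $t$-th poorest agent. Then $\mu_t\le \mathrm{OPT}/(n-t+1)$.

**Our results.** Our main result bounds the total subsidy.

**Result 1 (total subsidy).** *Every instance has an envy-free outcome that allocates all goods and pays at most $n\,(14+5\log_2(4+\mathrm{OPT}/n))$ in total. It can be computed in polynomial time.*

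This improves the order of the bound in [7] whenever $\mathrm{OPT}\le n^{1+o(1)}$. For instance, polylogarithmic welfare per agent gives a total of $O(n\log\log n)$. It also implies that $\varepsilon\cdot\mathrm{OPT}+O(n\log(2/\varepsilon))$ dollars suffice in every instance, for every $\varepsilon\in(0,1]$.

Our second result bounds each individual payment.

**Result 2 (subsidy per agent).** *Every instance has an envy-free outcome that allocates all goods and pays each agent at most $1+\mu_2\le 1+\mathrm{OPT}/(n-1)$. It can be computed in polynomial time.*

Thus both open questions have a positive answer when $\mathrm{OPT}=O(n)$. We do not answer them in general. When $\mathrm{OPT}\ge n^{1+c}$ for a constant $c>0$, Result 1 is no better than the bound of [7].

**Our techniques.** Both algorithms keep some bundles empty until the last step, and pay their holders in money alone. Such a payment cannot exceed the utility of any other agent. This is how welfare enters the bounds.

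For Result 2 we add one empty bundle to the market and keep it held throughout. One real bundle is then always vacant. We move this vacancy by raising subsidies and put each new good into it.

For Result 1 we start from the exchange step of [7]. In that algorithm, each halving of the number of unallocated goods, from $n$ down to one, may cost $\Theta(n)$ dollars. We reserve $K$ empty bundles and stop once at most $K$ goods remain. Empty bundles look the same to every agent, and we show that they can absorb all the remaining goods at once, for at most two more dollars per agent. Only $O(\log(n/K))$ halvings are then needed, and we balance their cost against the cost of the reserved bundles.

**Related work.** One dollar per agent is known to suffice for matroid rank valuations [9] and, more generally, for dichotomous valuations [1]. Caragiannis and Ioannidis [3] study the complexity of minimizing the subsidy of a given instance. Narayan, Suzuki and Vetta [13] study the transfers needed to *achieve* high welfare without envy. In our results welfare is only a parameter, and we make no claim about the efficiency of the outcome.

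Adding a good to an unenvied bundle goes back to Lipton et al. [12], and an unenvied pool of spare goods appears in Chaudhury et al. [4]. We use duality for the assignment game [14], price adjustments along alternating paths as in Demange, Gale and Sotomayor [5], and a lattice argument in the style of Topkis [15]. The offers, cycles and doubling weights of Section 4.2 are those of [7], and we use their selection lemma as a black box. What we add to their method is the reserved bundles and their analysis.

## 2 Model and preliminaries

There are $n\ge2$ agents and a set $M$ of $m$ goods. Agent $i$ has a valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$ and
$$0\le v_i(S\cup\{g\})-v_i(S)\le 1\qquad\text{for all } S\subseteq M,\ g\in M.$$
Polynomial time means polynomially many value queries and arithmetic operations. Logarithms are to base 2.

A *package* is a bundle $B$ together with a subsidy $p$. Its utility for agent $i$ is $v_i(B)+p$. Within a list of packages, a *favorite* of agent $i$ is one of maximum utility for her. An *envy-free outcome* consists of a partition $(B_1,\dots,B_n)$ of $M$, subsidies $p_1,\dots,p_n\ge0$, and a one-to-one assignment that gives every agent a favorite package.

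For $1\le t\le n$, let $\mu_t$ be the largest $x$ such that $n-t+1$ agents can be given disjoint bundles, each worth at least $x$ to its recipient. Clearly
$$\mu_t\le \frac{\mathrm{OPT}}{n-t+1}.\tag{1}$$

### 2.1 Characterization of envy-free subsidies

For bundles $\mathbf B=(B_1,\dots,B_n)$ and a vector $q\in\mathbb R^n$, define
$$\Phi_{\mathbf B}(q)=\sum_{i=1}^n\max_j\big(v_i(B_j)+q_j\big)-\sum_{j=1}^n q_j .$$
This quantity is at least the welfare of any assignment of the bundles, with equality exactly when every agent receives a favorite. By duality for the assignment problem [14], its minimum equals the maximum welfare of an assignment.

Hence *$q$ admits an envy-free assignment of $\mathbf B$ if and only if $q$ minimizes $\Phi_{\mathbf B}$*. A minimizer and a corresponding assignment can be found in polynomial time. Adding a constant to every coordinate of $q$ does not change $\Phi_{\mathbf B}$.

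### 2.2 Raising subsidies and shifting agents

Consider a finite list of packages in which the agents hold distinct favorites. Some packages may be *vacant*, that is, held by nobody.

Draw an edge from every held package $D$ to every other package $D'$. Its length $\ell(D,D')\ge0$ is the utility that the holder of $D$ would lose by switching to $D'$. Let $d$ denote shortest-path distance, with $d(D,D)=0$. To *shift* along a simple path that ends at a vacant package is to move every holder on the path one step forward. This vacates the first package and leaves all other packages on the path held.

**Lemma 1.** *Suppose that $\delta(D')\le\delta(D)+\ell(D,D')$ for every edge $(D,D')$, and add $\delta(D)$ to the subsidy of every package $D$. Then every agent still holds a favorite. This remains true after shifting along vertex-disjoint paths that end at vacant packages, provided that each path, say from $D$ to $D'$, had length $\delta(D')-\delta(D)$.*

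*Proof.* The new length of an edge is $\ell(D,D')+\delta(D)-\delta(D')\ge0$, which proves the first claim. On each of the given paths the new lengths sum to zero, so all of them are zero. Every agent who moves is therefore indifferent to the move. ∎

### 2.3 Two examples

**A lower bound.** Let $n\ge3$, and let there be one good that every agent values at 1. Then $\mathrm{OPT}=1$ and $\mu_2=0$. Each of the $n-1$ agents without the good must be paid at least one dollar. So the bound $1+\mu_2$ in Result 2 can be attained, and Result 1 has the optimal order when $\mathrm{OPT}=O(n)$.

**Maximizing welfare is not enough.** Take $n$ goods and additive valuations. Agent 1 values each good at 1, and the others value each good at $1/2$. Then $\mathrm{OPT}=n$. The optimal allocation gives everything to agent 1, and making it envy-free costs $n(n-1)/2$.

## 3 Bounding the subsidy per agent

Algorithm 1 works with $n+1$ packages, labeled $0,1,\dots,n$. Package 0 never receives a good. At all times exactly one package is vacant, and we denote its label by $h$.

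> **Algorithm 1.**
>
> 1. Make all bundles empty and all subsidies zero. Assign packages $0,\dots,n-1$ to the agents, and set $h=n$.
> 2. For each good $g$:
>    - Choose $j\in\{1,\dots,n\}$ minimizing $d(j,h)+1-p_j$, and let $\tau$ be the minimum.
>    - Call **Vacate**$(j,\tau)$.
>    - Add $g$ to $B_j$ and set $p_j=0$.
> 3. Call **Vacate**$(0,d(0,h))$ and discard package 0.
>
> **Vacate**$(j,\tau)$, where $\tau\ge d(j,h)$:
>
> 1. Compute all distances to $h$, and a simple shortest path from $j$ to $h$.
> 2. Add $\delta(r)=\max\{0,\tau-d(r,h)\}$ to the subsidy of every package $r$.
> 3. Shift along the path and set $h=j$.

**Theorem 1.** *Algorithm 1 runs in polynomial time and returns an envy-free outcome in which every subsidy is at most $1+\mu_2$.*

*Proof.* We first check that Vacate leaves every agent with a favorite. For each edge $(r,r')$ we have $d(r,h)\le\ell(r,r')+d(r',h)$, and so $\delta(r')\le\delta(r)+\ell(r,r')$. Since $\tau\ge d(j,h)$, we also have $\delta(h)-\delta(j)=d(j,h)$. Hence Lemma 1 applies.

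Next, we claim that after each iteration of Step 2:

- every agent holds a favorite;
- package 0 is held;
- $p_1,\dots,p_n\in[0,1]$.

These properties hold initially. In an iteration, $p_j\le1$ gives $\tau\ge d(j,h)$, so the call to Vacate is valid. The choice of $\tau$ gives $\delta(r)\le1-p_r$ for every $r\ge1$, with equality for $r=j$. After the call, package $j$ is therefore vacant and has subsidy exactly 1. Package 0 is still held, because $j\ne0$.

Adding $g$ to $B_j$ and removing the dollar makes package $j$ no more attractive to anyone, since marginal values are at most 1. This proves the claim.

Let $z$ be the subsidy of package 0 just before Step 3. Each of the other $n-1$ agents has utility at least $z$ and a subsidy of at most 1. Their bundles are disjoint, so $\mu_2\ge z-1$.

In Step 3 we have $\delta(0)=0$. After the raise and before the shift, the holder of package 0 has utility $z$ and holds a favorite. Values are nonnegative, so every subsidy is at most $z\le1+\mu_2$. After the shift, the agents hold packages $1,\dots,n$, whose bundles partition $M$.

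Finally, the algorithm performs $m+1$ rounds of shortest-path computations. ∎

Together with (1), this proves Result 2.

## 4 Bounding the total subsidy

Theorem 1 gives a total subsidy that grows linearly with $\mathrm{OPT}/n$. We now make this dependence logarithmic.

**Theorem 2.** *For every integer $K$ with $1\le K\le n/2$, one can compute in polynomial time an envy-free outcome with total subsidy at most*
$$K\mu_{2K}+n\left(7+5\log\frac nK\right).$$

Fix a set $E$ of $K$ *reserved* labels, and let $R$ be the set of the other $n-K$ labels. Each label $j\in R$ has a weight $w_j$, and we write $W=\sum_{j\in R}w_j$. A *state* consists of disjoint bundles $B_1,\dots,B_n$, nonnegative subsidies, an assignment and weights, such that:

- **(a)** every agent holds a favorite;
- **(b)** $B_j=\emptyset$ for every $j\in E$;
- **(c)** $w_j\in\{1,2,4,\dots\}$ and $p_j<2+\log w_j$ for every $j\in R$.

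The subsidies of the reserved bundles are not capped.

> **Algorithm 2.**
>
> 1. Start with empty bundles, zero subsidies, unit weights and any assignment.
> 2. While more than $K$ goods are unallocated, perform a round as in Lemma 4.
> 3. Put the remaining goods into distinct reserved bundles. Recompute the subsidies and the assignment as in Lemma 2.

We analyze the last step first.

### 4.1 Filling the reserved bundles

The cost of the last step does not grow with the number of goods that it places.

**Lemma 2.** *Suppose that $p$ admits an envy-free assignment of $\mathbf B$, and that $B_j=\emptyset$ for all $j$ in a nonempty set $E$. Obtain $\mathbf B'$ by putting at most one good into each bundle with label in $E$. Then one can compute in polynomial time a vector $q$ that admits an envy-free assignment of $\mathbf B'$ and satisfies $p_j\le q_j\le p_j+2$ for every $j$.*

*Proof.* The holders of empty bundles do not envy each other, so $p$ takes a single value $z$ on $E$. Let $r$ minimize $\Phi_{\mathbf B'}$, and add a constant to $r$ so that $\min_{j\in E}r_j=z$.

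Consider an envy-free assignment of $\mathbf B'$ under $r$, and a bundle in $E$ with subsidy $z$. It contains at most one good, so its holder has utility at most $z+1$. She envies nobody, and therefore
$$z\le r_j\le z+1\qquad\text{for all } j\in E.\tag{2}$$
We show that truncating each $r_j$ to the interval $[p_j,p_j+2]$ gives another minimizer.

Write $\wedge$ and $\vee$ for coordinatewise minimum and maximum. All vectors $\alpha,\beta\in\mathbb R^n$ satisfy
$$\max_j(\alpha\wedge\beta)_j+\max_j(\alpha\vee\beta)_j\le\max_j\alpha_j+\max_j\beta_j.\tag{3}$$

*Truncating from above.* Let $b_j=p_j+2$ for all $j$, so that $b$ minimizes $\Phi_{\mathbf B}$. Fix an agent $i$, and put $\alpha_j=v_i(B'_j)+r_j$ and $\beta_j=v_i(B_j)+b_j$. We claim that
$$v_i(B'_j)+(r\wedge b)_j=(\alpha\wedge\beta)_j,\qquad v_i(B_j)+(r\vee b)_j=(\alpha\vee\beta)_j .$$
For $j\notin E$ this holds because $B'_j=B_j$. For $j\in E$ it holds because (2) gives both $r_j\le b_j$ and $\alpha_j\le z+2=\beta_j$.

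Sum (3) over the agents and use $(r\wedge b)+(r\vee b)=r+b$. This gives
$$\Phi_{\mathbf B'}(r\wedge b)+\Phi_{\mathbf B}(r\vee b)\le\Phi_{\mathbf B'}(r)+\Phi_{\mathbf B}(b).$$
Since $b$ minimizes $\Phi_{\mathbf B}$, the vector $r'=r\wedge b$ minimizes $\Phi_{\mathbf B'}$. It agrees with $r$ on $E$.

*Truncating from below.* Now put $\alpha_j=v_i(B'_j)+r'_j$ and $\beta_j=v_i(B_j)+p_j$. For $j\in E$, (2) gives $r'_j\ge p_j$ and $\alpha_j\ge z=\beta_j$. The same argument, with $\wedge$ and $\vee$ exchanged, gives
$$\Phi_{\mathbf B'}(r'\vee p)+\Phi_{\mathbf B}(r'\wedge p)\le\Phi_{\mathbf B'}(r')+\Phi_{\mathbf B}(p).$$
Hence $q=r'\vee p$ minimizes $\Phi_{\mathbf B'}$, and it lies in the required range. ∎

### 4.2 One round

We use the following result of Dupré la Tour, Mackenzie and Suzuki.

**Lemma 3** ([7, Lemma 2 and inequality (9)]). *Let $X$ be a finite set with weights $w_x\in\{1,2,4,\dots\}$, and let $G$ be a set of $k$ goods with $1\le k<|X|$. Suppose that each pair $(x,g)\in X\times G$ specifies a linear order on $X$. In polynomial time one can find $b\ge1$, distinct elements $x_1,\dots,x_b\in X$ and distinct goods $g_1,\dots,g_b\in G$ with the following property. Put $x_{b+1}=x_1$, and let $F$ be the set of elements that precede $x_{t+1}$ in the order of $(x_t,g_t)$ for some $t$. Then $F$ contains none of $x_1,\dots,x_b$, and $w(F)\le 4b\,w(X)/k$.*

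The next lemma is the exchange step of [7], modified so that reserved bundles receive no goods. They may still change hands, so we give the proof in full.

**Lemma 4.** *Given a state with $k\ge1$ unallocated goods, one can compute in polynomial time a state with $k-b$ unallocated goods, for some $1\le b\le k$. The total weight $W$ grows by a factor of at most $1+4b/k$, and it is unchanged if $k\ge n$.*

*Proof.* If $p_j<1$ for all $j\in R$, add one dollar to all $n$ subsidies. This preserves (a)–(c). So we may assume that $X=\{j\in R:p_j\ge1\}$ is nonempty.

For each $x\in X$ and each unallocated good $g$, add a vacant package
$$Q_{xg}=(B_x\cup\{g\},\ p_x-1),$$
which we call an *offer*. Nobody prefers $Q_{xg}$ to package $x$, so every agent still holds a favorite. Form the graph of Section 2.2 on this enlarged list. By monotonicity,
$$d(x,Q_{xg})\le\ell(x,Q_{xg})\le1.\tag{4}$$
For the pair $(x,g)$, order the elements $y\in X$ by increasing $d(y,Q_{xg})$, breaking ties in favor of the smaller label.

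*Choosing a cycle.* If $k<|X|$, take $x_1,\dots,x_b$, $g_1,\dots,g_b$ and $F$ from Lemma 3.

If $k\ge|X|$, pair the elements of $X$ with distinct goods. Map each $x$ to the first element in the order of its pair. This map has a cycle $x_1,\dots,x_b$, with goods $g_1,\dots,g_b$, and we set $F=\emptyset$.

In both cases let $Y=X\setminus F$ and $Q_t=Q_{x_tg_t}$. All the $x_t$ belong to $Y$, and $x_{t+1}$ is the first element of $Y$ in the order of $(x_t,g_t)$.

*Raising the subsidies.* For every package $D$, including the offers, define
$$\delta(D)=\min\Big\{1,\ \min_{y\in Y}d(y,D)\Big\}.$$
By the triangle inequality, $\delta$ satisfies the hypothesis of Lemma 1. It vanishes on $Y$. By (4) and the choice of $x_{t+1}$, we have $\delta(Q_t)=d(x_{t+1},Q_t)$. Let $P_t$ be a simple shortest path from $x_{t+1}$ to $Q_t$. Its length is then $\delta(Q_t)-\delta(x_{t+1})$.

*The paths are disjoint.* Suppose that $P_s$ and $P_t$ meet at a package $D$, where $s\ne t$. By symmetry, assume that $(d(x_{s+1},D),x_{s+1})$ is lexicographically smaller than $(d(x_{t+1},D),x_{t+1})$. Following $P_t$ from $D$ onward shows that $x_{s+1}$ precedes $x_{t+1}$ in the order of $(x_t,g_t)$. This is impossible, because $x_{s+1}\in Y$.

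*The new state.* Add $\delta$ to the subsidies and shift along all the paths $P_t$. By Lemma 1, every agent holds a favorite. The old packages $x_1,\dots,x_b$ are now vacant, while the offers $Q_1,\dots,Q_b$ and all other old packages are held. Delete the vacant packages, give $Q_t$ the label $x_t$, and double the weight of every label in $F$.

The bundles are disjoint, $b$ more goods are allocated, and all subsidies are nonnegative. Properties (a) and (b) hold. For (c), consider a label $j\in R$.

- If $j\notin X$, its subsidy was below 1 and is now below 2.
- If $j\in F$, its subsidy rose by at most 1 and its weight doubled.
- If $j=x_t$, its new subsidy is $p_j-1+\delta(Q_t)\le p_j$.
- If $j$ is any other element of $Y$, its subsidy is unchanged.

Finally, $W$ increases by $w(F)\le4bW/k$. If $k\ge n$, then $k\ge|X|$ and $F=\emptyset$. ∎

### 4.3 The total cost

*Proof of Theorem 2.* By Lemmas 2 and 4, Algorithm 2 performs at most $m$ rounds, runs in polynomial time and returns an envy-free outcome. Let $L=\log(n/K)$, and consider the state at the end of Step 2.

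We first bound $W$. Rounds that start with $k\ge n$ do not change it. Every round except the last ends with $k-b>K$ unallocated goods, and multiplies $W$ by at most
$$1+\frac{4b}k\le e^{4b/k}\le\left(\frac k{k-b}\right)^4 .$$
Over those of these rounds that start with $k<n$, the factors telescope to at most $(n/K)^4$. The last round contributes a factor of at most 5. Hence
$$W\le5\,(n-K)\left(\frac nK\right)^4.\tag{5}$$

By (c), (5) and concavity of the logarithm, the bundles in $R$ satisfy
$$\sum_{j\in R}p_j\le(n-K)\left(2+\log\frac W{n-K}\right)\le(n-K)(2+\log5+4L).\tag{6}$$

We turn to the reserved bundles. By (a) and (b), they have a common subsidy $z$. Fewer than $K$ labels in $R$ have weight above $W/K$. So at least $n-2K+1$ labels in $R$ have weight at most $W/K\le5(n/K)^5$.

By the definition of $\mu_{2K}$, one of these bundles is worth at most $\mu_{2K}$ to its holder. By (c), its subsidy is at most $2+\log5+5L$. Its holder does not envy the reserved bundles, so
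$$z\le\mu_{2K}+2+\log5+5L.\tag{7}$$

Step 3 adds at most $2n$ to the total, by Lemma 2. Combining this with (6) and (7), the final total is at most
$$K\mu_{2K}+n\,(4+\log5+5L)\le K\mu_{2K}+n\,(7+5L).\qquad∎$$

Result 1 follows by choosing $K$.

**Corollary 1.** *One can compute in polynomial time an envy-free outcome with total subsidy at most $n\,(14+5\log(4+\mathrm{OPT}/n))$.*

*Proof.* Let $U=\mathrm{OPT}/n$. If $n<U+4$, we use [7, Theorem 1], which computes in polynomial time an envy-free outcome with subsidy at most $2+5\log n$ per agent.

Otherwise let $K=\lfloor n/(U+4)\rfloor$, so that $1\le K\le n/4$. By (1) we have $\mu_{2K}\le2U$, and hence $K\mu_{2K}\le2n$. Also $n/K\le2(U+4)$. Theorem 2 now gives a total of at most
$$2n+n\,\big(7+5+5\log(U+4)\big).$$

The algorithm need not know $\mathrm{OPT}$. It runs the algorithm of [7], runs Algorithm 2 for every $K\le n/2$, and returns the cheapest outcome. ∎

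**Corollary 2.** *For every $\varepsilon\in(0,1]$, the outcome of Corollary 1 has total subsidy at most $\varepsilon\cdot\mathrm{OPT}+n\,(18+5\log(5/\varepsilon))$.*

*Proof.* Apply $\log y\le y$ with $y=\varepsilon(U+4)/5$. This gives $5\log(U+4)\le5\log(5/\varepsilon)+\varepsilon U+4$. ∎

## 5 Open Problems

First, it remains open whether a linear total subsidy suffices for all monotone valuations. Our results restrict where a counterexample can lie. By Theorem 2, a family of instances that needs a superlinear total must have $\mu_{\lceil\gamma n\rceil}\to\infty$ for every fixed $\gamma\in(0,1)$. By Corollary 1, a family that needs $\Omega(n\log n)$ must have $\mathrm{OPT}\ge n^{1+\Omega(1)}$.

Second, our logarithmic bound holds only on average. The holders of reserved bundles may be paid on the order of $\mathrm{OPT}/n$. Does $O(\log(2+\mathrm{OPT}/n))$ suffice for every agent?

Finally, Theorem 1 needs only $\mu_2$ to be small, whereas Theorem 2 needs $\mu_{2K}$ to be small for a large $K$. Does a total of $O(n\log(2+\mu_2))$ always suffice?
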